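\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rnb}{\overline{\mathrm{n}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\GG}{\varGamma\backslash G}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Geometric Proof of the Twisted Large Sieve]
{A Geometric Proof of the Twisted Spectral Large Sieve Inequality on Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F30, 11F70, 11N35}
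\keywords{large sieve inequality, Maass forms, closed horocycles, lattice points.}

\begin{abstract}
Let $\lambda_j(n)$ and $1/4+t_j^2$ be the Hecke and Laplace eigenvalues of the
Maass cusp forms for $\SL_2(\BZ)$. We give a short proof of the large sieve
inequality of Qi and Qiao for $\lambda_j(n)n^{it_j}$, with $n\leqslant N$ and
$T<t_j\leqslant T+M$. It uses no trace formula, Kloosterman sums or Eisenstein
series, and rests instead on a count of lattice points in a disc and on
Wirtinger's inequality. It yields the stronger bound $MT+T\sqrt{MN}+N$, for all
$1\leqslant M\leqslant T$ and without a factor $N^{\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an orthonormal basis $\{u_j\}$ of the Maass cusp forms for $\SL_2(\BZ)$,
consisting of Hecke eigenforms. Write $1/4+t_j^2$, with $t_j>0$, for the Laplace
eigenvalue of $u_j$, and $\lambda_j(n)$ for its Hecke eigenvalues. With
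$e(x)=\exp(2\pi ix)$, we have
\begin{equation}\label{1eq: Fourier}
u_j(x+iy)=\sqrt y\sum_{n\neq0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),
\end{equation}
and $\rho_j(n)=\rho_j(1)\lambda_j(n)$ for $n\geqslant1$. Put
$\omega_j=|\rho_j(1)|^2/\cosh\pi t_j$. For a bounded interval $I$, let
$\varDelta(I;N)$ be the least number such that
\begin{equation*}
\sum_{t_j\in I}\omega_j\bigg|\sum_{n\leqslant N}a_n\lambda_j(n)n^{it_j}\bigg|^2
\leqslant\varDelta(I;N)\sum_{n\leqslant N}|a_n|^2
\end{equation*}
for all complex $a_n$.

The study of this twisted large sieve began with Deshouillers and Iwaniec
\cite{DI}, whose bound for $I=(0,T]$ is $(T^2+N^2)(TN)^{\varepsilon}$. Luo
\cite{Luo1} found that the Eisenstein and Kloosterman terms of the Kuznetsov
formula partly cancel, and obtained
\begin{equation}\label{1eq: Luo}
\varDelta((0,T];N)\ll_{\varepsilon}\big(T^2+T^{3/2}N^{1/2}+N^{5/4}\big)(TN)^{\varepsilon}.
\end{equation}
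On short intervals, one has
\begin{equation}\label{1eq: local}
\varDelta((T,T+M];N)\ll_{\varepsilon}M(T+N)(TN)^{\varepsilon}
\qquad(1\leqslant M\leqslant T).
\end{equation}
This comes from the large sieve on unit intervals, announced by Iwaniec
\cite{Iwa1} and proved by Luo \cite{Luo2} and Jutila \cite{Jut}; see also
\cite{Qi}. Recently, Qi and Qiao \cite[Theorem 1]{QQ} carried Luo's cancellation
over to short intervals. For $\sqrt T<M\leqslant T<\sqrt{MN}$, they proved
\begin{equation}\label{1eq: QQ}
\varDelta((T,T+M];N)\ll_{\varepsilon}N^{\varepsilon}\cdot
\begin{cases}
T\sqrt{MN},&T^2/M<N\leqslant M^3,\\
TN^{2/3},&M^3<N\leqslant T^3,\\
N,&T^3<N.
\end{cases}
\end{equation}
They evaluate the Eisenstein and Kloosterman terms asymptotically and match the
main terms. This requires the analysis of a Bessel integral and of a Fourier
integral, an identity of Luo for Kloosterman sums, Poisson summation in the
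manner of Iwaniec--Li \cite{IL} and Young \cite{You}, and Young's hybrid large
sieve.

One may ask whether the two large terms need to appear at all. We show that they
do not if one works with cuspidal functions from the start. The argument is much
shorter, and it proves more.

\begin{thm}\label{thm: main}
Let $1\leqslant M\leqslant T$ and $N\geqslant1$. For all complex $a_n$,
\begin{equation}\label{1eq: main}
\sum_{|t_j-T|\leqslant M}\omega_j\bigg|\sum_{n\leqslant N}a_n\lambda_j(n)n^{it_j}\bigg|^2
\ll\big(MT+T\sqrt{MN}+N\big)\sum_{n\leqslant N}|a_n|^2,
\end{equation}
with an absolute implied constant.
\end{thm}

\begin{cor}\label{cor: QQ}
The inequality \eqref{1eq: QQ} holds for $1\leqslant M\leqslant T<\sqrt{MN}$, and
the factor $N^{\varepsilon}$ may be omitted.
\end{cor}

\begin{proof}
Here $MT<T\sqrt{MN}$, so only $T\sqrt{MN}$ and $N$ matter, and the first is the
larger precisely when $N<MT^2$. As $M^3\leqslant MT^2\leqslant T^3$, this settles
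the first and third cases. In the second case $M<N^{1/3}\leqslant T$, so both
terms are at most $TN^{2/3}$.
\end{proof}

The choice $M=T$ in Theorem \ref{thm: main} gives the improvement of
\eqref{1eq: Luo} in \cite[Corollary 2]{QQ}, again without $\varepsilon$.

\begin{cor}
For $T,N\geqslant1$, we have $\varDelta((0,T];N)\ll T^2+T^{3/2}N^{1/2}+N$.
\end{cor}

Qi and Qiao ask whether the gain over \eqref{1eq: local} persists for
$M\leqslant\sqrt T$. For every $M$, and $N\geqslant T^2/M$, Theorem
\ref{thm: main} saves the factor $\min\{M,\sqrt{MN}/T\}$. However, for
$M\leqslant\sqrt T$ it saves nothing at the length $N=T^{3/2}$ of the
$\mathrm{GL}_3\times\mathrm{GL}_2$ subconvexity problem behind their question.

\subsection*{Setup}

Let $G=\SL_2(\BR)$, $\varGamma=\SL_2(\BZ)$, and
\begin{equation*}
\rn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ra(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
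\rnb(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\end{equation*}
We write $\|F\|$ for the norm in $L^2(\GG)$, with the Haar measure normalized so
that the functions $g\mapsto u_j(gi)$ have norm $1$. For $F\in C^{\infty}(\GG)$,
let $RF(g)$, $HF(g)$, $LF(g)$ be the derivatives at $s=0$ of
\begin{equation*}
F(g\,\rn(s)),\qquad F(g\,\ra(e^s)),\qquad F(g\,\rnb(s)),
\end{equation*}
respectively. Call $F$ \emph{cuspidal} if $\int_0^1F(\rn(x)g)\,\nd x=0$ for all
$g$; its derivatives are then cuspidal too. Given $1\leqslant M\leqslant T$, set
\begin{equation}\label{1eq: D}
D_1=\frac RT,\qquad D_2=\frac{H-iT}M,\qquad D_3=\frac LM,
\end{equation}
and
\begin{equation*}
S_k(F)^2=\sum_{D}\|DF\|^2,
\end{equation*}
where $D$ runs over the words of length at most $k$ in $D_1,D_2,D_3$, the empty
word included.

\subsection*{Strategy for the Proof of Theorem \ref{thm: main}}

Let $\mathcal B=\{b_j\}$ be a complex sequence supported on $|t_j-T|\leqslant M$,
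and define
\begin{equation*}
\varSigma(\mathcal B)=\sum_{n\leqslant N}
\bigg|\sum_jb_j\sqrt{\omega_j}\,\lambda_j(n)n^{it_j}\bigg|^2,
\qquad\|\mathcal B\|^2=\sum_j|b_j|^2 .
\end{equation*}
We first realize the inner sums as Fourier coefficients of a single cuspidal
function on a closed horocycle. We then bound the mean square of an arbitrary
cuspidal function on such a horocycle.

\begin{prop}\label{prop: test}
Let $Y=T/(MN)$. There is a cuspidal $F\in C^{\infty}(\GG)$ such that
\begin{equation}\label{1eq: test}
S_3(F)\ll\|\mathcal B\|,\qquad
\varSigma(\mathcal B)\ll N\int_0^1|F(\rn(x)\ra(Y))|^2\,\nd x .
\end{equation}
\end{prop}

\begin{prop}\label{prop: horocycle}
For every $Y>0$ and every cuspidal $F\in C^{\infty}(\GG)$,
\begin{equation}\label{1eq: horocycle}
\int_0^1|F(\rn(x)\ra(Y))|^2\,\nd x\ll\big(M^2Y+M\sqrt{TY}+1\big)S_3(F)^2 .
\end{equation}
\end{prop}

Together, with $Y=T/(MN)$, they give
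\begin{equation*}
\varSigma(\mathcal B)\ll N\big(M^2Y+M\sqrt{TY}+1\big)\|\mathcal B\|^2
=\big(MT+T\sqrt{MN}+N\big)\|\mathcal B\|^2 .
\end{equation*}
Since a matrix and its transpose have the same operator norm, this is Theorem
\ref{thm: main}.

The ingredients have a long history. Bounding Fourier coefficients by Parseval's
identity on a low horocycle goes back to Hardy and Hecke. The version for one
Maass form, which counts how often a strip covers the fundamental domain, is
\cite[Theorem 3.2]{Iwa2}. Closest to our method is the work of Bernstein and
Reznikov \cite{BR1,BR2}, who bound periods by choosing test vectors in a model of
the representation and comparing the period with an $L^2$-norm on $\GG$; see also
\cite{Rez,RS,Ven}. It is known that $\rho_j(n)|n|^{it_j}$ are, up to a constant,
the Fourier coefficients of the automorphic distribution of $u_j$ (see
\cite{MS}). The use of approximate eigenvectors of the Lie algebra, reflected in
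\eqref{1eq: D}, is in the spirit of Nelson and Venkatesh \cite{NV}. The
inequality \eqref{4eq: Wirtinger} below is the one behind the discreteness of the
cuspidal spectrum in Lax and Phillips \cite{LP}. What we add is that one test
vector serves the whole spectral interval, and that this last inequality can
replace the Eisenstein--Kloosterman cancellation.

\subsection*{Notation}

From now on, the constants implied by $\ll$, $\asymp$ and $O$ are absolute. The
Fourier transform is $\hat f(r)=\int_{-\infty}^{\infty}f(\xi)e(-r\xi)\,\nd\xi$.

\section{Preliminaries}

\subsection{Coordinates and Height}

In the coordinates $g=\rn(x)\ra(y)k$, with $k\in\SO_2$, the Haar measure is a
constant multiple of $y^{-2}\nd x\,\nd y\,\nd k$. The matrices with positive lower
right entry are uniquely of the form $\rn(x)\ra(y)\rnb(w)$, and on them it is a
constant multiple of $y^{-2}\nd x\,\nd y\,\nd w$. Define
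\begin{equation*}
\hgt(g)=\max_{\gamma\in\varGamma}\mathrm{Im}(\gamma gi),\qquad
\mathfrak S=\big\{\rn(x)\ra(y)k:|x|\leqslant1/2,\ y\geqslant\sqrt3/2,\ k\in\SO_2\big\}.
\end{equation*}
By the usual description of the fundamental domain, $\hgt(g)\geqslant\sqrt3/2$,
and each orbit $\varGamma g$ meets $\mathfrak S$ in $O(1)$ points, at one of which
$y=\hgt(g)$.

\subsection{Maass Forms and the Principal Series}

For real $t$, let $V_t$ be the space of smooth functions $v$ of a non-zero row
vector $p\in\BR^2$ such that $v(\mu p)=|\mu|^{-1+2it}v(p)$ for all real
$\mu\neq0$. It carries the $C^{\infty}$ topology and the action
$(g\cdot v)(p)=v(pg)$. We identify $v$ with the function $f(\xi)=v(1,\xi)$ on
$\BR$. Then $V_t$ contains all Schwartz functions, and
\begin{equation}\label{2eq: action}
(g\cdot f)(\xi)=|a+c\xi|^{-1+2it}f\Big(\frac{b+d\xi}{a+c\xi}\Big),\qquad
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
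\end{equation}
This action preserves the norm of $L^2(\BR)$, and $\SO_2$ fixes the unit vector
\begin{equation*}
f_t(\xi)=\pi^{-1/2}(1+\xi^2)^{-1/2+it}.
\end{equation*}
Differentiating \eqref{2eq: action} along $\rn(s)$, $\ra(e^s)$, $\rnb(s)$ gives
\begin{equation}\label{2eq: Lie}
Rf=f',\qquad Hf=(it-1/2)f-\xi f',\qquad Lf=(2it-1)\xi f-\xi^2f'.
\end{equation}

We quote the textbook fact that a Maass cusp form generates a principal series
representation; see \cite[Chapter 1]{GGP} or \cite[Chapter 2 and \S3.2]{Bum}, and
\cite{BR2,Rez} for its use in this model.

\begin{lem}\label{lem: rep}
The translates $g\cdot f_t$ span a dense subspace of $V_t$. For each $j$ there is
a continuous linear map $U_j:V_{t_j}\rightarrow C^{\infty}(\GG)$ such that
\begin{equation*}
U_j(g\cdot f)(g')=U_jf(g'g),\qquad\|U_jf\|=\|f\|_{L^2(\BR)},\qquad
U_jf_{t_j}(g)=u_j(gi).
\end{equation*}
The maps $U_j$ commute with $R$, $H$, $L$, and their images are mutually
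orthogonal.
\end{lem}

\subsection{Fourier Coefficients}

The next lemma is also standard. We prove it because it is the source of both the
twist $n^{it_j}$ and the weight $\omega_j$.

\begin{lem}\label{lem: Fourier}
For $f\in V_{t_j}$, the function $U_jf$ is cuspidal, and for $n\geqslant1$,
\begin{equation}\label{2eq: coefficient}
\int_0^1U_jf(\rn(x)\ra(y))e(-nx)\,\nd x
=\kappa_j\lambda_j(n)n^{it_j}\,y^{1/2+it_j}\hat f(ny),
\end{equation}
where $\kappa_j$ depends only on $j$, and $|\kappa_j|^2=\pi\omega_j/4$.
\end{lem}

\begin{proof}
Write $t=t_j$. By homogeneity, $f(\xi)\rightarrow0$ at infinity and
$|f'(\xi)|\leqslant C/(1+\xi^2)$, where $C$ is the maximum of $|\nabla v|$ on the
unit circle. So, by partial integration, for $r>0$ the improper integral
$\hat f(r)$ exists and is a continuous linear form on $V_t$. By
\eqref{2eq: action},
\begin{equation}\label{2eq: translate}
\big(\rn(x)\ra(y)\cdot f\big)^{\wedge}(n)=y^{1/2+it}\hat f(ny)e(nx),
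\end{equation}
and Basset's integral for the $K$-Bessel function \cite[\S6.16]{Wat} reads
\begin{equation}\label{2eq: Basset}
\hat f_t(r)=\frac{2(\pi r)^{-it}}{\Gamma(1/2-it)}K_{it}(2\pi r)\qquad(r>0).
\end{equation}
Put $\kappa_j=\frac12\pi^{it}\Gamma(1/2-it)\rho_j(1)$. It has the stated modulus,
since $|\Gamma(1/2-it)|^2=\pi/\cosh\pi t$. We claim that, for all $f\in V_t$,
\begin{equation}\label{2eq: functional}
\int_0^1U_jf(\rn(x))e(-nx)\,\nd x=
\begin{cases}
\kappa_j\lambda_j(n)n^{it}\hat f(n),&n\geqslant1,\\
0,&n=0.
\end{cases}
\end{equation}
Both sides are continuous and linear in $f$, so it suffices to take
$f=g\cdot f_t$. As $f_t$ is fixed by $\SO_2$, we may assume $g=\rn(x')\ra(y)$. Then
$U_jf(\rn(x))=u_j(x+x'+iy)$. By \eqref{1eq: Fourier}, the left side of
\eqref{2eq: functional} vanishes for $n=0$, and for $n\geqslant1$ it equals
\begin{equation*}
\rho_j(n)\sqrt y\,K_{it}(2\pi ny)e(nx').
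\end{equation*}
By \eqref{2eq: translate} and \eqref{2eq: Basset}, so does the right side. This
proves the claim.

The case $n=0$, applied to all translates of $f$, shows that $U_jf$ is cuspidal.
The case $n\geqslant1$, applied to $\ra(y)\cdot f$, is \eqref{2eq: coefficient}.
\end{proof}

\section{Proof of Proposition \ref{prop: test}}

Let $Q=T/M$. For a Schwartz function $\phi$, write
$\phi_Q(\xi)=\sqrt Q\,\phi(Q\xi)$; this has the same $L^2$-norm as $\phi$. By
\eqref{1eq: D} and \eqref{2eq: Lie}, in $V_t$ we have
\begin{align*}
D_1\phi_Q&=\Big(\frac1M\phi'\Big)_Q,\\
D_2\phi_Q&=\Big(\frac{i(t-T)-1/2}M\phi-\frac1M\xi\phi'\Big)_Q,\\
D_3\phi_Q&=\Big(\frac{2it-1}T\xi\phi-\frac1T\xi^2\phi'\Big)_Q.
\end{align*}
If $|t-T|\leqslant M$, then all five fractions are $O(1)$, because
$1\leqslant M\leqslant T$. Now take $\phi(\xi)=\exp(-\pi\xi^2)$. For a word $D$ of
length at most $3$, it follows that $D\phi_Q=(P\phi)_Q$, where $P$ is a polynomial
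of bounded degree with bounded coefficients. Hence, by Lemma \ref{lem: rep},
\begin{equation}\label{3eq: norm}
\|DU_j\phi_Q\|\ll1\qquad(|t_j-T|\leqslant M).
\end{equation}

Choose $\theta_j$ of modulus $1$ with
$\theta_j\kappa_jY^{it_j}=\sqrt{\pi\omega_j}/2$, and define
\begin{equation*}
F=\sum_jb_j\theta_j\,U_j\phi_Q .
\end{equation*}
The sum is finite, so $F$ is smooth and cuspidal. For each word $D$, the functions
$DU_j\phi_Q$ are mutually orthogonal. Thus \eqref{3eq: norm} gives
$S_3(F)\ll\|\mathcal B\|$.

We have $\widehat{\phi_Q}(r)=Q^{-1/2}\exp(-\pi r^2/Q^2)$ and $Y/Q=1/N$. So, by
\eqref{2eq: coefficient}, for $n\geqslant1$ the $n$-th Fourier coefficient of
$x\mapsto F(\rn(x)\ra(Y))$ is
\begin{equation*}
\frac{\sqrt\pi}{2\sqrt N}\exp\Big(-\frac{\pi n^2}{N^2}\Big)
\sum_jb_j\sqrt{\omega_j}\,\lambda_j(n)n^{it_j}.
\end{equation*}
The exponential is at least $\exp(-\pi)$ for $n\leqslant N$, and Bessel's
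inequality yields the second bound in \eqref{1eq: test}. \qed

\section{Proof of Proposition \ref{prop: horocycle}}

\subsection{Thickening the Horocycle}

Define
\begin{equation*}
\varOmega=\big\{\rn(x)\ra(Ye^s)\rnb(w):0\leqslant x<1,\ 0\leqslant s,w\leqslant1/M\big\},
\end{equation*}
and let $\nu(g)$ be the number of $\gamma\in\varGamma$ with
$\gamma g\in\varOmega$. Let $\mathcal D=\{1,D_2,D_3,D_3D_2\}$.

\begin{lem}\label{lem: thicken}
For $F\in C^{\infty}(\GG)$, we have
\begin{equation*}
\int_0^1|F(\rn(x)\ra(Y))|^2\,\nd x\ll
M^2Y\sum_{D\in\mathcal D}\int_{\GG}\nu(g)|DF(g)|^2\,\nd g .
\end{equation*}
\end{lem}

\begin{proof}
A smooth function $\psi$ on $[0,1/M]$ satisfies
$|\psi(0)|\leqslant\int_0^{1/M}(M|\psi|+|\psi'|)$, and hence, by Cauchy's
inequality,
\begin{equation*}
|\psi(0)|^2\leqslant2M\int_0^{1/M}\big(|\psi(s)|^2+|\psi'(s)/M|^2\big)\,\nd s .
\end{equation*}
Apply this first to $\psi(s)=e^{-iTs}F(g\,\ra(e^s))$, for which
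$|\psi'(s)/M|=|D_2F(g\,\ra(e^s))|$. Then apply it in the variable $w$ to
$F(g\,\ra(e^s)\rnb(w))$ and to $D_2F(g\,\ra(e^s)\rnb(w))$. We obtain
\begin{equation*}
|F(g)|^2\leqslant4M^2\sum_{D\in\mathcal D}\int_0^{1/M}\!\!\int_0^{1/M}
|DF(g\,\ra(e^s)\rnb(w))|^2\,\nd w\,\nd s .
\end{equation*}
Take $g=\rn(x)\ra(Y)$ and integrate over $0\leqslant x<1$. On $\varOmega$, where
$y=Ye^s\asymp Y$, we have $\nd x\,\nd s\,\nd w\asymp Y\nd g$. It remains to note
that $\int_{\varOmega}|DF|^2\,\nd g=\int_{\GG}\nu\,|DF|^2\,\nd g$.
\end{proof}

\subsection{Counting Lattice Points}

\begin{lem}\label{lem: count}
Let $r=1/(M\sqrt Y)$. Then $\nu(g)\ll1+r\sqrt{\hgt(g)}+r^2$.
\end{lem}

\begin{proof}
The bottom row of $\rn(x)\ra(Ye^s)\rnb(w)\in\varOmega$ is
\begin{equation}\label{4eq: row}
Y^{-1/2}e^{-s/2}(w,1),
\end{equation}
which is within distance $2r$ of $(0,Y^{-1/2})$. The bottom row of $\gamma g$ lies
in the lattice $\BZ^2g$. It determines $\gamma$ up to a left factor $\rn(m)$,
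$m\in\BZ$, and the condition $0\leqslant x<1$ allows at most one $m$. So $\nu(g)$
is at most the number of points of $\BZ^2g$ in a disc of radius $2r$.

Replacing $g$ by another point of $\varGamma g$, we may assume that
$g=\rn(x')\ra(h)k$, with $h=\hgt(g)$. After the rotation $k^{-1}$, the lattice
consists of the points
\begin{equation*}
\big(c\sqrt h,\ (cx'+d)/\sqrt h\big),\qquad c,d\in\BZ .
\end{equation*}
In a disc of radius $2r$ there are at most $1+4r/\sqrt h$ values of $c$, and for
each of them at most $1+4r\sqrt h$ values of $d$. As $h\geqslant\sqrt3/2$, the
product is $O(1+r\sqrt h+r^2)$.
\end{proof}

\subsection{Application of Cuspidality}

The next lemma allows us to replace $\hgt(g)$ by $T$ in this count.

\begin{lem}\label{lem: cusp}
For cuspidal $F\in C^{\infty}(\GG)$, we have
\begin{equation*}
\int_{\GG}\sqrt{\hgt(g)}\,|F(g)|^2\,\nd g\ll\sqrt T\,S_1(F)^2 .
\end{equation*}
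\end{lem}

\begin{proof}
Fix $y>0$ and $k\in\SO_2$. The function $\psi(x)=F(\rn(x)\ra(y)k)$ has period $1$
and mean $0$. By Parseval's identity, it satisfies Wirtinger's inequality
\begin{equation*}
4\pi^2\int_{-1/2}^{1/2}|\psi(x)|^2\,\nd x\leqslant\int_{-1/2}^{1/2}|\psi'(x)|^2\,\nd x .
\end{equation*}
Moreover,
\begin{equation*}
\rn(x+ys)\ra(y)k=\rn(x)\ra(y)k\cdot k^{-1}\rn(s)k .
\end{equation*}
Differentiating at $s=0$, we see that $y\psi'(x)$ is a linear combination of the
values of $RF$, $HF$, $LF$ at $\rn(x)\ra(y)k$. The coefficients depend only on
$k$, and are bounded. Multiply Wirtinger's inequality by $y^2$, and integrate
against $y^{-2}\nd y\,\nd k$ over $y\geqslant\sqrt3/2$ and $k\in\SO_2$. This gives
\begin{equation*}
\int_{\mathfrak S}y^2|F|^2\,\nd g\ll
\int_{\mathfrak S}\big(|RF|^2+|HF|^2+|LF|^2\big)\,\nd g .
\end{equation*}
By the two properties of $\mathfrak S$ in \S2.1, it follows that
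\begin{equation}\label{4eq: Wirtinger}
\int_{\GG}\hgt(g)^2|F(g)|^2\,\nd g\ll\|RF\|^2+\|HF\|^2+\|LF\|^2 .
\end{equation}
Since $R=TD_1$, $H=MD_2+iT$, $L=MD_3$ and $M\leqslant T$, the right side is
$O(T^2S_1(F)^2)$. Finally, $\sqrt h\leqslant\sqrt T\,(1+h^2/T^2)$ for all $h>0$.
\end{proof}

\subsection{Conclusion}

Insert Lemma \ref{lem: count} into Lemma \ref{lem: thicken}. For
$D\in\mathcal D$, the function $DF$ is cuspidal and $S_1(DF)\leqslant S_3(F)$.
Applying Lemma \ref{lem: cusp} to $DF$, we get
\begin{equation*}
\int_0^1|F(\rn(x)\ra(Y))|^2\,\nd x\ll M^2Y\big(1+r\sqrt T+r^2\big)S_3(F)^2 .
\end{equation*}
As $r=1/(M\sqrt Y)$, this is \eqref{1eq: horocycle}. Proposition
\ref{prop: horocycle} is proved, and with it Theorem \ref{thm: main}. \qed

\begin{remark}
Without Lemma \ref{lem: cusp}, the method gives back \eqref{1eq: local}. Indeed,
the rows counted by $\nu(g)$ are primitive vectors of the unimodular lattice
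$\BZ^2g$, so they lie on distinct rays from the origin. By \eqref{4eq: row}, they
lie in a triangle of area $1/(2MY)$ with a vertex at the origin. Ordered by angle,
consecutive rows form with the origin non-overlapping triangles, each of area at
least $1/2$. Hence $\nu(g)\leqslant1+1/(MY)$. Lemma \ref{lem: thicken} and
Proposition \ref{prop: test} then give
\begin{equation*}
\varDelta([T-M,T+M];N)\ll N(M^2Y+M)=M(T+N),
\end{equation*}
which is \eqref{1eq: local} without the factor $(TN)^{\varepsilon}$.
\end{remark}

\end{document}
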